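\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\vL}{\mathcal{L}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vS}{\mathcal{S}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\SMod}{\operatorname{SMod}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\PBr}{\operatorname{PBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\p}[1]{\smallskip\noindent{\bf #1.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
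\newtheorem*{ques}{Question}

\title[Abelianization of Superelliptic Mapping Class Groups]{The Abelianization of Every Superelliptic Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mapping class groups, branched covers, cyclic covers, abelianization, symmetric mapping class group}

\begin{document}

\begin{abstract}
A regular branched cover of the sphere has a liftable and a symmetric mapping class group. For balanced superelliptic covers, the abelianizations of these groups were found by Ghaswala--Winarski and Hirose--Omori. We give closed formulas for both abelianizations for every cyclic cover of the sphere by a surface of genus at least two, with no condition on the degree or the branching. As a consequence, we decide which superelliptic mapping class groups are generated by torsion. The formulas come from a more general one that holds for all abelian deck groups. We show that the general formula fails for some deck groups with a cyclic subgroup of index two. Using a theorem of Landesman and Levy, we also show that it holds for any deck group $G$ once every branching class is repeated often enough and $[G:Z(G)]$ is inverted.
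\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group of orientation preserving homeomorphisms of a closed surface $\Sigma_g$, $g\geq 2$, and suppose that the quotient is the sphere $\Sigma_0$. Write $p:\Sigma_g\to\Sigma_0$ for the quotient map and $\vB=\{z_1,\dots,z_m\}$ for its branch points. Necessarily $m\geq 3$.

Two groups are attached to $p$. The {\it liftable mapping class group} $\LMod_p$ consists of the classes in $\Mod(\Sigma_0,\vB)$ whose representatives lift to $\Sigma_g$. The {\it symmetric mapping class group} $\SMod_p$ is the normalizer of $G$ in $\Mod(\Sigma_g)$. By Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}, they fit into an exact sequence
\begin{equation}\label{BHseq}
1\lra G\lra \SMod_p\lra \LMod_p\lra 1 .
\end{equation}

\p{Superelliptic covers} When $G=\ZZ/k\ZZ$, the cover is given by a curve
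\[
y^k=(x-z_1)^{e_1}\cdots(x-z_m)^{e_m},
\]
where the $e_j\in\ZZ/k\ZZ$ are nonzero, generate $\ZZ/k\ZZ$, and sum to zero. In this case $p$ and $\SMod_p$ are called {\it superelliptic}. We call $e_j$ the {\it label} of $z_j$. The cover is {\it balanced} if $m=2n+2$, half of the labels are $1$, and the other half are $-1$.

\p{Earlier work} For $k=2$, the abelianization of $\SMod_p$ can be read from the presentation of Birman and Hilden \cite{BH1}. Kordek \cite[Corollary 5.5]{kordek} showed that it is cyclic of order $(m-1)\gcd(m,2k)$ for the covers he calls numerically admissible. See Arsie--Vistoli \cite{AV} for related Picard groups.

For balanced covers with $k\geq3$, Ghaswala and Winarski \cite[Theorems 1.1 and 1.2]{GW} proved that $H_1(\LMod_p)$ is $\ZZ\times(\ZZ/2\ZZ)^2$ for odd $n$ and $\ZZ\times\ZZ/2\ZZ$ for even $n$, and deduced that $H_1(\SMod_p)$ has rank one. Hirose and Omori \cite{HO} then computed $H_1(\SMod_p)$ for this family. For an arbitrary superelliptic cover, Kapari, Rajeevsarathy and Sanghi \cite{KRS} gave generators and an algorithm for finding presentations. They worked out the covers with three branch points and some with four. Unbranched covers of prime degree over surfaces of higher genus were treated by Sato \cite{sato} and Zhong \cite{zhong}.

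\p{Goals} The computations in \cite{GW,HO} start from a presentation built for one family of covers, and \cite{GW} leaves open a form of the results valid for all cyclic covers. Our first goal is to supply this form for both abelianizations. Our second goal is to find out how far the hypothesis on $G$ can be weakened. We use winding numbers of braids in place of presentations. Homology has integer coefficients throughout.

\subsection{Results}\label{results}
Let $p$ be superelliptic and let $S\subset\ZZ/k\ZZ$ be its set of labels. Let $U$ be the group of units $u$ of $\ZZ/k\ZZ$ for which $(ue_1,\dots,ue_m)$ is a rearrangement of $(e_1,\dots,e_m)$. Let $S_1,\dots,S_r$ be the orbits of $U$ on $S$. For each $i$, let
\begin{itemize}
\item $s_i=|S_i|$,
\item $n_i$ be the number of branch points carrying any one label of $S_i$, and $N_i=n_is_i$,
\item $U_i\leq U$ be the common stabilizer of the labels in $S_i$,
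\item $\sgn_i(u)\in\ZZ/2\ZZ$ be the parity of the permutation of $S_i$ induced by $u\in U$.
\end{itemize}
The formulas involve three further pieces of data.

First, let $b$ be the number of $U$-orbits of two-element subsets of $S$, minus the number of indices $i$ with $n_i=1$.

Second, a {\it pole set} is a set $P$ of one or two indices $i$, each with $s_i=1$. Put
\[
d_P=\gcd\big(\{n_i-1: i\in P\}\cup\{N_j:j\notin P\}\big),\qquad d=\prod_P d_P .
\]
The $d_P$ are positive because $m\geq3$. They are pairwise coprime: if $i\in P\setminus P'$, then $d_P\mid n_i-1$ and $d_{P'}\mid n_i$.

Third, put $\iota_{ij}=[U_i:U_i\cap U_j]$, and write $i\preceq j$ if $\iota_{ij}$ is odd. Define
\begin{align*}
J&=\{j: n_j\text{ is odd}\},\\
J_0&=\{j\in J:\text{some $j'\in J$ has $j\preceq j'$ and $j'\not\preceq j$}\},\\
F&=\{i:\text{no $j\in J$ has $i\preceq j$}\}.
\end{align*}
Note that $\iota_{ij}$ divides $s_j$. So if $j\in J_0$, then $s_j$ is even, and $N_j$ is divisible both by $2$ and by $d$. Hence the congruences below make sense.

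\begin{thm}\label{lmod}
For every superelliptic cover, $H_1(\LMod_p)\cong\ZZ^b\times T$, where
\[
T=(\ZZ/2\ZZ)^F\times\Big\{(u,t)\in U\times\ZZ/d\ZZ\ :\ \sgn_j(u)\equiv \tfrac{N_j}{d}\,t \bmod 2\ \text{ for all } j\in J_0\Big\}.
\]
\end{thm}

For each $i$ choose an integer $a_i$ representing a label in $S_i$. Put $M=\sum_i N_ia_i$ and $a_P=a_{\min P}$. Let $\kappa_0$ be the greatest common divisor of $k$ and all $u-1$ with $u\in U$. Let $\kappa=\kappa_0$ if some $N_i$ is odd, and $\kappa=\gcd(\kappa_0,M/2)$ otherwise. Define $\theta:T\to\QQ/\ZZ$ by
\[
\theta(\eta,u,t)=\sum_P\frac{a_Pt}{d_P}+\frac12\sum_{i\in F}a_i\eta_i+\frac12\sum_{j\in J\setminus J_0}a_j\sgn_j(u).
\]

\begin{thm}\label{smod}
For every superelliptic cover,
\[
H_1(\SMod_p)\cong\ZZ^b\times\{(\zeta,\xi)\in T\times\QQ/\ZZ\ :\ \kappa\xi=\theta(\zeta)\}.
\]
In particular, the first Betti number of $\SMod_p$ is $b$, and the torsion subgroup of $H_1(\SMod_p)$ has order $\kappa|T|$.
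\end{thm}

The proofs apply unchanged if $U$ is replaced by a subgroup, $\SMod_p$ by the group of its elements that act on $G$ through that subgroup, and $\LMod_p$ by the image of this group. The trivial subgroup gives the abelianization of the centralizer of $G$.

For a balanced cover with $k\geq3$ we have $U=\{\pm1\}$, $r=b=d=1$, $n_1=n+1$ and $J_0=\emptyset$. The set $F$ is nonempty exactly when $n$ is odd, which gives the theorem of Ghaswala and Winarski. Moreover $\kappa=1$ unless $k$ is even and $n$ is odd, and in that case Theorem \ref{smod} gives $\ZZ\times\ZZ/2\ZZ\times\ZZ/4\ZZ$. This agrees with \cite[Theorem 1.2]{HO}. The formulas also simplify in prime degree.

\begin{cor}\label{prime}
Let $k$ be an odd prime. Put $f=r$ if every $n_i$ is even, and $f=0$ otherwise. Then
\[
H_1(\SMod_p)\cong\begin{cases}
\ZZ^b\times(\ZZ/2\ZZ)^f\times U&\text{if }U\neq1,\\
\ZZ^b\times(\ZZ/2\ZZ)^f\times\ZZ/kd\ZZ&\text{if }U=1.
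\end{cases}
\]
\end{cor}

\p{Other deck groups} Now let $G$ be arbitrary, and let $e_j\in G^{\ab}$ be the class of the monodromy about $z_j$. Let $W$ be a finite group acting on $\{1,\dots,m\}$, not necessarily faithfully. Let $\vO$ be its set of orbits on points and $\vE$ its set of orbits on two-element subsets.

For $E\in\vE$ and $X\in\vO$, let $v_E(X)$ be the number of pairs in $E$ that contain a given point of $X$. The polynomial
\[
\Delta_E=\prod_{\{i,j\}\in E,\ i<j}(z_i-z_j)
\]
satisfies $w\Delta_E=(-1)^{\epsilon_E(w)}\Delta_E$ for a homomorphism $\epsilon_E:W\to\ZZ/2\ZZ$. Define
\[
\Lambda_W=\Big\{(w,y)\in W^{\ab}\times\QQ^{\vO}\ :\ \sum_{X\in\vO}v_E(X)y_X\equiv\tfrac12\epsilon_E(w)\bmod\ZZ\ \text{ for all }E\in\vE\Big\}.
\]
Regard $\QQ^{\vO}$ as a subgroup of $W^{\ab}\times\QQ^{\vO}$. Then $\Lambda_W$ contains $\ZZ^{\vO}$. It also contains $\omega=(|X|/2)_{X\in\vO}$, since $\sum_Xv_E(X)|X|=2|E|$. Let $R\leq\ZZ^{\vO}$ be the image of $\{\lambda\in\ZZ^m:\sum_j\lambda_je_j=0\}$ under summation over orbits. Put
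\[
\vL(W)=\ZZ^{|\vE|-|\vO|}\times\frac{\Lambda_W}{\ZZ^{\vO}+\ZZ\omega},\qquad
\vS(W)=\ZZ^{|\vE|-|\vO|}\times\frac{\Lambda_W}{R+\ZZ\omega}.
\]
We will see that both quotients of $\Lambda_W$ are finite.

\begin{thm}\label{abelian}
Suppose that $G$ is abelian or, more generally, that every pure mapping class of $(\Sigma_0,\vB)$ lifts. Let $W$ be the group of permutations of $\vB$ induced by $\LMod_p$. Then
\[
H_1(\LMod_p)\cong\vL(W)\qquad\text{and}\qquad H_1(\SMod_p)\cong\vS(W).
\]
The same holds for any subgroup of $W$ and its preimages in $\LMod_p$ and $\SMod_p$.
\end{thm}

The hypothesis cannot simply be dropped, but the formula survives in a stable range. Let $C_j\subset G$ be the conjugacy class of the monodromy about $z_j$. Let $\vN\leq\Aut(G)$ be the image of the conjugation action of $\SMod_p$, and let
\[
\widehat W=\{(\sigma,\alpha)\in \mathfrak S_m\times\vN:\alpha(C_j)=C_{\sigma(j)}\text{ for all }j\},
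\]
acting on $\{1,\dots,m\}$ through the symmetric group $\mathfrak S_m$.

\begin{thm}\label{general}\
\begin{enumerate}
\item Fix $m\geq4$. The first Betti number of $\SMod_p$ is unbounded among covers with $m$ branch points whose deck group has a cyclic subgroup of index two.
\item Fix a finite group $G$ and put $q=[G:Z(G)]$. There is an integer $n_0$ such that, if each class in the list $C_1,\dots,C_m$ occurs there at least $n_0$ times, then
\[
H_1(\LMod_p)[\tfrac1q]\cong\vL(\widehat W)[\tfrac1q]\qquad\text{and}\qquad H_1(\SMod_p)[\tfrac1q]\cong\vS(\widehat W)[\tfrac1q].
\]
\end{enumerate}
\end{thm}

Here $[\frac1q]$ means tensoring with $\ZZ[\frac1q]$. Since $\vS(W)$ always has rank less than $\binom m2$, part (1) shows that no choice of $W$ works for all covers. Part (2) depends on a deep theorem of Landesman and Levy \cite{LL}, who applied it to Picard groups of Hurwitz stacks with a single branching class. Our other results do not use their theorem.

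\subsection{Applications and future work}
Stukow \cite{stukow} generated the hyperelliptic mapping class group by two elements of finite order, and Ghaswala and Winarski \cite{GW} asked for an analogue for balanced covers. Their rank computation rules this out when $k\geq3$. We can settle the question for all superelliptic covers. When $m=3$ the group $\SMod_p$ is finite, so we omit that case.

\begin{cor}\label{torsion}
For a superelliptic cover with $m\geq4$, the following are equivalent.
\begin{enumerate}
\item $\SMod_p$ is generated by three elements of finite order.
\item $\SMod_p$ is generated by elements of finite order.
\item $H_1(\SMod_p)$ is finite.
\item At least $m-1$ of the labels are equal, or $m=4$ and $|U|=3$.
\end{enumerate}
\end{cor}

The last alternative occurs for $k=9$ with labels $1,4,7,6$.

Theorem \ref{general} does not determine the torsion at the primes dividing $q$, and we leave this open.

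\begin{ques}
Is there a closed formula for this torsion when every branching class occurs many times?
\end{ques}

\p{Outline of paper} Section \ref{prelim} expresses both abelianizations as quotients of the abelianization of a group of braids. Section \ref{pure} computes these quotients and proves Theorem \ref{abelian}. Section \ref{covers} writes out the equations defining $\Lambda_W$ for a superelliptic cover. Section \ref{abelianization} solves them and proves Theorems \ref{lmod} and \ref{smod} and the corollaries. Section \ref{nonabelian} proves Theorem \ref{general}.

\section{Preliminary definitions and lemmas}\label{prelim}

This section recalls the lifting criterion and then relates the groups in \eqref{BHseq} to braids.

\subsection{Lifting mapping classes}
Choose a base point $\infty\in\Sigma_0\setminus\vB$ and put $\pi=\pi_1(\Sigma_0\setminus\vB,\infty)$. Choose standard generators $\gamma_1,\dots,\gamma_m$, so that $\gamma_j$ is a simple counterclockwise loop about $z_j$ and $\gamma_1\cdots\gamma_m=1$. Let $\phi:\pi\to G$ be the monodromy and let $K=\ker\phi$. A homeomorphism of $(\Sigma_0,\vB)$ that fixes $\infty$ lifts if and only if it preserves $K$. The following consequence is well known; compare \cite{broughton,GW2}.

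\begin{lem}\label{criterion}
Let $G$ be abelian. A mapping class inducing the permutation $\sigma$ of $\vB$ lifts if and only if $e_j\mapsto e_{\sigma(j)}$ defines an automorphism of $G$. In particular, pure mapping classes lift.
\end{lem}

\begin{proof}
The map $\phi$ factors through $H_1(\pi)$, on which the mapping class acts by $[\gamma_j]\mapsto[\gamma_{\sigma(j)}]$. Two surjections onto $G$ have the same kernel exactly when they differ by an automorphism of $G$.
\end{proof}

\subsection{Braids}
Identify the braid group $\Br_m$ with the mapping class group of a disk in $\Sigma_0\setminus\{\infty\}$ containing $\vB$, and let $\tau$ be the boundary twist. By capping, $\Br_m/\langle\tau\rangle$ is the mapping class group of $(\Sigma_0,\vB)$ with $\infty$ as an extra fixed marked point. Since $m\geq3$, pushing $\infty$ gives the Birman exact sequence
\[
1\lra\pi\lra\Br_m/\langle\tau\rangle\lra\Mod(\Sigma_0,\vB)\lra1 .
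\]
See \cite[Chapters 3, 4 and 9]{primer} for these facts and those in the next paragraph.

Pushing along $\gamma_j$ gives $\tau_j^{\pm1}$, with a sign independent of $j$, where $\tau_j$ is the twist about a curve in the disk that encloses every branch point except $z_j$. Put $\rho_j=\tau\tau_j^{-1}$. The abelianization of the pure braid group $\PBr_m$ is free on the classes $A_{ij}=A_{ji}$ of the standard generators. The twist about a curve enclosing a set of points has class $\sum A_{ij}$, summed over the pairs in that set. Therefore
\begin{equation}\label{classes}
[\tau]=\sum_{i<j}A_{ij},\qquad[\rho_j]=\sum_{i\neq j}A_{ij}\qquad\text{in }H_1(\PBr_m).
\end{equation}

The next lemma rests on a topological form of the description of normalizers in \cite{MH}.

\begin{lem}\label{quotients}
Let $L\leq\LMod_p$. Let $\widetilde L$ and $\Br(L)$ be its preimages in $\SMod_p$ and $\Br_m$. Then
\begin{align*}
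H_1(L)&\cong H_1(\Br(L))\big/\big\langle[\tau],[\rho_1],\dots,[\rho_m]\big\rangle,\\
H_1(\widetilde L)&\cong H_1(\Br(L))\big/\big\langle[\tau],\ \textstyle\sum_j\lambda_j[\rho_j]\ :\ \lambda\in\ZZ^m,\ \sum_j\lambda_je_j=0\big\rangle .
\end{align*}
\end{lem}

\begin{proof}
Put $L^*=\Br(L)/\langle\tau\rangle$. Then $L=L^*/\pi$, which gives the first isomorphism.

Fix $\widetilde\infty\in p^{-1}(\infty)$. Taking the unique lift that fixes $\widetilde\infty$ defines a homomorphism $L^*\to\widetilde L$ over $L$. Let $f$ be the push along $\gamma\in\pi$, and lift the pushing isotopy starting at the identity. The lifted isotopy ends at a lift of $f$ that sends $\widetilde\infty$ to $\phi(\gamma)\widetilde\infty$. So the lift of $f$ fixing $\widetilde\infty$ is isotopic to the deck transformation $\phi(\gamma)^{-1}$.

Thus $\pi$ maps onto $G$ with kernel $K$, and \eqref{BHseq} gives $\widetilde L\cong L^*/K$. The image of $K$ in $H_1(\pi)$ is the kernel of $H_1(\pi)\to G^{\ab}$. The second isomorphism follows.
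\end{proof}

\section{Covers to which pure mapping classes lift}\label{pure}

Let $W$ be a finite group acting on $\{1,\dots,m\}$. Let $\Br_W$ be the group of pairs $(\beta,w)\in\Br_m\times W$ in which $\beta$ and $w$ induce the same permutation. There is an exact sequence
\begin{equation}\label{BrW}
1\lra\PBr_m\lra\Br_W\lra W\lra1 .
\end{equation}
We first compute $H_1(\Br_W)$ and then impose the relations of Lemma \ref{quotients}.

\subsection{Winding numbers}
For $E\in\vE$, the function $\Delta_E^2$ on the space of ordered configurations in the plane is $W$-invariant and nowhere zero. Half of its winding number along a braid is therefore a homomorphism $c_E:\Br_W\to\frac12\ZZ$. The value $c_E(\beta,w)$ is an integer exactly when $\Delta_E$ returns to its initial value, that is, when $\epsilon_E(w)=0$. Also $c_E(A_{ij})$ is $1$ if $\{i,j\}\in E$ and $0$ otherwise.

The next lemma is close to work of Beck \cite{beck}, who computed such abelianizations over reflection subgroups and hyperplane stabilizers of complex reflection groups.

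\begin{lem}\label{winding}
The projection to $W$ and the maps $c_E$ identify $H_1(\Br_W)$ with
\[
H=\big\{(w,c)\in W^{\ab}\times\QQ^{\vE}: c_E\equiv\tfrac12\epsilon_E(w)\bmod\ZZ\text{ for all }E\in\vE\big\}.
\]
\end{lem}

\begin{proof}
From \eqref{BrW} we get an exact sequence $H_1(\PBr_m)_W\to H_1(\Br_W)\to W^{\ab}\to0$. It maps to the exact sequence $0\to\ZZ^{\vE}\to H\to W^{\ab}\to0$. The group $W$ permutes the $A_{ij}$ as it permutes pairs, so the map $H_1(\PBr_m)_W\to\ZZ^{\vE}$ is an isomorphism. The map on $W^{\ab}$ is the identity. Hence the middle map is an isomorphism.
\end{proof}

\subsection{The relations from the sphere}

\begin{lem}\label{sphere}
The quotient of $H_1(\Br_W)$ by $[\tau]$ and all $[\rho_j]$ is isomorphic to $\vL(W)$. Its quotient by $[\tau]$ and all $\sum\lambda_j[\rho_j]$ with $\sum\lambda_je_j=0$ is isomorphic to $\vS(W)$. Both groups have rank $|\vE|-|\vO|$.
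\end{lem}

\begin{proof}
Define $v:\QQ^{\vO}\to\QQ^{\vE}$ by $v(y)_E=\sum_Xv_E(X)y_X$. We claim that $v$ is injective. For $i\in X$ put $\bar y_i=y_X/|X|$. Counting incidences gives $v(y)_E=|E|(\bar y_i+\bar y_j)$ for any $\{i,j\}\in E$. If $\bar y_i+\bar y_j=0$ for all $i\neq j$, then $y=0$ because $m\geq3$. This proves the claim.

So $(w,y)\mapsto(w,v(y))$ embeds $\Lambda_W$ in $H$, as the kernel of $H\to\QQ^{\vE}/v(\QQ^{\vO})$. The image of the latter map is finitely generated and spans the target. It is therefore free abelian of rank $|\vE|-|\vO|$. Hence $H\cong\ZZ^{|\vE|-|\vO|}\times\Lambda_W$, and $\Lambda_W$ has rank $|\vO|$.

By \eqref{classes}, $c_E(\rho_j)=v_E(X)$ for $j\in X$, and $c_E(\tau)=|E|=v(\omega)_E$. Thus $[\rho_j]$ is the basis vector of $\ZZ^{\vO}\leq\Lambda_W$ indexed by the orbit of $j$, and $[\tau]=\omega$. This identifies the two quotients. Finally, $R$ has finite index in $\ZZ^{\vO}$ because $G$ is finite, which gives the rank.
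\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Let $W$ be any group of permutations induced by liftable classes, and let $L$ be its preimage in $\LMod_p$. Pure mapping classes lift, by hypothesis or by Lemma \ref{criterion}. Hence $\Br(L)=\Br_W$. Now apply Lemmas \ref{quotients} and \ref{sphere}.
\end{proof}

\section{The superelliptic covers}\label{covers}

In this section and the next, $p$ is superelliptic and $W$ is the group of permutations induced by $\LMod_p$. We use the notation of section \ref{results}.

\subsection{The permutation group}
Call the set of branch points with a given label a {\it block}. By Lemma \ref{criterion}, a permutation $\sigma$ lies in $W$ exactly when there is $u\in U$ with $e_{\sigma(j)}=ue_j$ for all $j$. This $u$ is unique, since the labels generate $\ZZ/k\ZZ$. The kernel of $\sigma\mapsto u$ is the product $Y$ of the symmetric groups of the blocks. Letting $u$ act by order preserving bijections between blocks gives a section. So
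\[
W=Y\rtimes U .
\]
The orbits of $W$ are $X_1,\dots,X_r$, where $X_i$ consists of the $N_i$ points with label in $S_i$. We will often use the identity
\begin{equation}\label{index}
s_i\iota_{ij}=[U:U_i\cap U_j]=s_j\iota_{ji}.
\end{equation}

\subsection{The equations}
Put $Q=\Lambda_W/\ZZ^r$. By Theorem \ref{abelian}, the torsion subgroup of $H_1(\LMod_p)$ is $Q/\langle\omega\rangle$. The element $\omega$ has order at most two in $Q$.

\begin{lem}\label{equations}
We have $|\vE|-|\vO|=b$. The group $Q$ is the group of pairs $(u,y)\in U\times(\QQ/\ZZ)^r$ such that
\begin{itemize}
\item[(A)] $2(n_i-1)y_i=0$ for all $i$,
\item[(B)] $2y_i=0$ if $s_i>1$,
\item[(C)] $y_i=\frac12\sgn_i(u)$ if $s_i$ is even and $n_i$ is odd,
\item[(D)] $\iota_{ij}n_jy_i+\iota_{ji}n_iy_j=0$ for all $i\neq j$.
\end{itemize}
\end{lem}

\begin{proof}
There are three kinds of orbits $E$ of pairs.

\p{Equal labels} For each $i$ with $n_i\geq2$ there is one orbit $E_i$ of pairs lying in a block of $X_i$. The character $\epsilon_{E_i}$ vanishes on the section $U$. On a transposition in $Y$, it is nonzero exactly when the transposition is supported in $X_i$. Since $W=Y\rtimes U$, the element $u$ and the values $\epsilon_{E_i}$ are independent coordinates on
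\[
W^{\ab}\cong U\times(\ZZ/2\ZZ)^{\{i\,:\,n_i\geq2\}}.
\]
The equation for $E_i$ is $(n_i-1)y_i=\frac12\epsilon_{E_i}(w)$. It determines the coordinate $\epsilon_{E_i}(w)$, and it has a solution exactly when (A) holds for $i$. If $n_i=1$, then (A) is vacuous for $i$.

\p{Different labels in one $S_i$} Here $E$ consists of the pairs with labels $\{a,\nu a\}$, $a\in S_i$, for a fixed $\nu\neq1$ in $U/U_i$. If $\nu^2\neq1$, orienting each pair from $a$ to $\nu a$ is $W$-invariant. Then $\epsilon_E=0$, and the equation is $2n_iy_i=0$.

Suppose $\nu^2=1$. Such a $\nu$ exists exactly when $s_i$ is even. The sets $\{a,\nu a\}$ partition $S_i$; choose an order on each. Up to sign, $\Delta_E$ is the product over these ordered sets $(a,a')$ of
\[
\Pi(a,a')=\prod_{e_j=a,\ e_l=a'}(z_j-z_l),
\]
and $\Pi(a',a)=(-1)^{n_i}\Pi(a,a')$. A permutation of the two-element sets that preserves their orders is an even permutation of $S_i$. So the number of orders reversed by $u$ has parity $\sgn_i(u)$. Hence $\epsilon_E(w)=n_i\sgn_i(u)$, and the equation is $n_iy_i=\frac12n_i\sgn_i(u)$.

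In both cases $2n_iy_i=0$, which together with (A) gives (B). Given (B), the equations of this kind reduce to (C).

\p{Labels in $S_i$ and $S_j$ with $i\neq j$} Here $E$ corresponds to a $U$-orbit in $S_i\times S_j$. Orienting pairs from $X_i$ to $X_j$ shows that $\epsilon_E=0$. Each label in $S_i$ is paired with $\iota_{ij}$ labels in $S_j$, so $v_E(X_i)=\iota_{ij}n_j$. The equation is (D).

\smallskip
The orbits of the last two kinds correspond to the $U$-orbits of two-element subsets of $S$. The number of orbits of the first kind is $r$ minus the number of $i$ with $n_i=1$. Hence $|\vE|-r=b$.
\end{proof}

\section{Abelianization}\label{abelianization}

We now solve (A)--(D) one prime at a time. A subscript $(\ell)$ denotes the $\ell$-primary part of a torsion abelian group. Multiplication by an integer prime to $\ell$ is invertible on such a part.

\begin{lem}\label{oddprime}
Let $\ell$ be an odd prime. If $\ell\nmid d$, then $Q_{(\ell)}=U_{(\ell)}\times\{0\}$. If $\ell\mid d_P$, then $Q_{(\ell)}$ consists of the pairs $(u,y)$ with $u\in U_{(\ell)}$ and
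\[
y_i=\begin{cases}x&\text{if }i=\min P,\\-x&\text{if }i\in P\text{ and } i\neq\min P,\\0&\text{if }i\notin P,\end{cases}
\]
where $x\in(\QQ/\ZZ)_{(\ell)}$ and $d_Px=0$.
\end{lem}

\begin{proof}
For $\ell$-primary elements, (A)--(C) say that $(n_i-1)y_i=0$ for all $i$ and that $y_i=0$ when $s_i>1$. They put no condition on $u$. When $s_i=1$, equation (D) reads
\begin{equation}\label{fixed}
N_jy_i+n_iy_j=0 .
\end{equation}
The listed pairs satisfy these equations.

Conversely, let $y\neq0$ be a solution and let $P'$ be its support. Every $i\in P'$ has $s_i=1$ and $n_i\equiv1\bmod\ell$. For distinct $i,j\in P'$, equation \eqref{fixed} shows that $y_i$ and $y_j$ have the same order. This order divides $n_i-1$ and $n_j-1$, so \eqref{fixed} becomes $y_j=-y_i$. Three indices in $P'$ would then give $2y_i=0$, so $P'$ is a pole set. For $i\in P'$ and $j\notin P'$, equation \eqref{fixed} gives $N_jy_i=0$. Hence $d_{P'}y_i=0$, and $\ell\mid d_{P'}$. At most one pole set has this property.
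\end{proof}

\begin{lem}\label{someodd}
Suppose that some $N_i$ is odd, and let $h$ be the least such index. Then $F=\emptyset$ and $J_0=\{j\in J:s_j\text{ is even}\}$. If $d_P$ is even, then $h=\min P$. The group $Q_{(2)}$ consists of the pairs $(u,y)$ with
\[
y_h=N_hx,\qquad y_j=-N_jx\quad(j\neq h),
\]
where $u\in U_{(2)}$ and $x\in(\QQ/\ZZ)_{(2)}$ satisfy $2dx=0$ and $N_jx=\frac12\sgn_j(u)$ for all $j\in J_0$. The element $\omega$ is given by $u=1$ and $x=\frac12$.
\end{lem}

\begin{proof}
We have $h\in J$. Since $\iota_{ij}\mid s_j$, every index $i$ satisfies $i\preceq j$ when $s_j$ is odd, and in particular $i\preceq h$. If $s_j$ is even, then $h\not\preceq j$ by \eqref{index}. This gives $F$ and $J_0$. Put $P_0=\{i:N_i\text{ is odd}\}$. If $d_P$ is even, then $P=P_0$ by the definition of $d_P$, so $h=\min P$.

Multiply (D) for the pair $h,j$ by the odd number $s_h$, use \eqref{index}, and cancel the odd number $\iota_{jh}$. The result is $N_jy_h+N_hy_j=0$. So these instances of (D) say exactly that $y$ has the stated form for a unique $x$. The remaining instances become
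\begin{equation}\label{rest}
2\,[U:U_i\cap U_j]\,n_in_j\,x=0\qquad(i,j,h\text{ distinct}).
\end{equation}
We claim that (A), (B) and \eqref{rest} hold if and only if $2dx=0$. If $2x=0$, both sides of the claim are true. So assume $2x\neq0$.

Suppose the equations hold. For $i\in P_0$, the element $y_i$ has the same order as $x$. So (B) gives $s_i=1$ and (A) gives $2(n_i-1)x=0$. If $P_0$ contained two indices other than $h$, then \eqref{rest} would give $2x=0$. Hence $P_0$ is a pole set. For $j\notin P_0$, either $s_j>1$ or $n_j$ is even. Then (B) or (A) gives $2y_j=0$, that is, $2N_jx=0$. Therefore $2d_{P_0}x=0$, and so $2dx=0$.

Suppose instead that $2dx=0$. Then $d$ is even, so $P_0$ is a pole set and $2d_{P_0}x=0$. This gives (A) for $i\in P_0$. It also gives $2y_j=0$ for $j\notin P_0$, which proves (A) and (B). In \eqref{rest}, one of the two indices, say $j$, lies outside $P_0$. The coefficient is a multiple of $2N_j$, so \eqref{rest} holds. This proves the claim.

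Equation (C) concerns exactly the indices $j\in J_0$, and for these it says $N_jx=\frac12\sgn_j(u)$. Finally, $x=\frac12$ gives $y_i=N_i/2$ for all $i$.
\end{proof}

\begin{lem}\label{alleven}
Suppose that every $N_i$ is even. Then $d$ is odd and $\omega$ is trivial in $Q$. The group $Q_{(2)}$ consists of the pairs $(u,y)$ with
\[
y_i=\begin{cases}\frac12\eta_i&\text{if }i\in F,\\ \frac12\sgn_i(u)&\text{if }i\in J,\\0&\text{otherwise,}\end{cases}
\]
where $\eta\in(\ZZ/2\ZZ)^F$ is arbitrary, $u\in U_{(2)}$, and $\sgn_j(u)=0$ for all $j\in J_0$.
\end{lem}

\begin{proof}
If $s_i=1$, then $n_i-1$ is odd, so each $d_P$ is odd. Clearly $\omega\in\ZZ^r$. Equations (A) and (B) say that $y_i=\frac12\eta_i$ with $\eta_i\in\ZZ/2\ZZ$, for every $i$. Each $j\in J$ has $s_j$ even, so (C) says that $\eta_j=\sgn_j(u)$ for $j\in J$.

Equation (D) reads $\iota_{ij}n_j\eta_i+\iota_{ji}n_i\eta_j=0$ in $\ZZ/2\ZZ$. It is vacuous when $i,j\notin J$. When $i\notin J$ and $j\in J$, it says that $\eta_i=0$ if $i\preceq j$. So for $i\notin J$, the coordinate $\eta_i$ is free if $i\in F$ and is zero otherwise.

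Now let $i,j\in J$. If neither $i\preceq j$ nor $j\preceq i$, then (D) is vacuous. If only $i\preceq j$ holds, then (D) says $\eta_i=0$. These are the conditions indexed by $J_0$. If both relations hold, then (D) says $\sgn_i(u)=\sgn_j(u)$, which we claim is automatic. Put $V=U_{(2)}$. The relation $i\preceq j$ means that $V\cap U_i\leq U_j$, so here $V\cap U_i=V\cap U_j$. As $V$-sets, $S_i$ and $S_j$ are therefore each a union of an odd number of copies of $V/(V\cap U_i)$. The claim follows.
\end{proof}

These three lemmas give the main theorems.

\begin{proof}[Proof of Theorem \ref{lmod}]
By Theorem \ref{abelian} and Lemma \ref{equations}, it suffices to give an isomorphism $(Q/\langle\omega\rangle)_{(\ell)}\to T_{(\ell)}$ for each prime $\ell$. We keep the coordinate $u$, and we keep $\eta$ in the situation of Lemma \ref{alleven}. If $\ell\nmid d$ we put $t=0$. If $\ell\mid d_P$, we take $x$ from Lemma \ref{oddprime} or Lemma \ref{someodd} and define $t\in(\ZZ/d\ZZ)_{(\ell)}$ by
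\begin{equation}\label{tx}
t/d_P=2x\quad\text{in }\QQ/\ZZ .
\end{equation}

For odd $\ell$ this is an isomorphism by Lemma \ref{oddprime}, because elements of odd order satisfy the congruences defining $T$. For $\ell=2$ with every $N_i$ even, it is an isomorphism by Lemma \ref{alleven}.

In the situation of Lemma \ref{someodd}, passing from $x$ to $2x$ is the same as dividing by $\langle\omega\rangle$. Let $j\in J_0$. If $d$ is odd, then $N_jx=0$ and $t=0$. If $d_P$ is even, then $N_jx=\frac12(N_j/d_P)t$, and $N_j/d_P$ has the same parity as $N_j/d$. In both cases the condition $N_jx=\frac12\sgn_j(u)$ becomes the congruence defining $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smod}]
For a character $\chi:T\to\QQ/\ZZ$, put
\[
T[\chi]=\{(\zeta,\xi)\in T\times\QQ/\ZZ:\kappa\xi=\chi(\zeta)\}.
\]
This is an extension of $T$ by $\frac1\kappa\ZZ/\ZZ$. For any character $\psi$, the map $(\zeta,\xi)\mapsto(\zeta,\xi+\psi(\zeta))$ is an isomorphism $T[\chi]\to T[\chi+\kappa\psi]$. By Theorem \ref{abelian}, we must show that $\widetilde T=\Lambda_W/(R+\ZZ\omega)$ is isomorphic to $T[\theta]$.

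The quotient of $\ZZ/k\ZZ$ by the differences of labels in a common $S_i$ is $\ZZ/\kappa_0\ZZ$. Hence
\[
R=\Big\{\lambda\in\ZZ^r:\sum_i a_i\lambda_i\equiv0\bmod\kappa_0\Big\},
\]
the $a_i$ generate $\ZZ/\kappa_0\ZZ$, and $\kappa_0\mid M$. Adding $\kappa_0$ to one $a_i$ changes neither $R$ nor $\kappa$, and it changes $\theta$ by $\kappa_0$ times a character. So when some $N_i$ is odd we may assume that $2\kappa_0\mid M$. Then in all cases $M/2$ is an integer and $\kappa=\gcd(\kappa_0,M/2)$.

Define $\mu:\Lambda_W\to\QQ$ by $\mu(w,y)=\sum_ia_iy_i$. Since $\mu(\omega)=M/2$, this map takes $\ZZ^r+\ZZ\omega$ into $\ZZ$ and takes $R+\ZZ\omega$ into $\kappa\ZZ$. So $\mu$ induces a character $\theta_0$ of $T$, and the projection to $T$ together with $\mu/\kappa$ gives a homomorphism $\widetilde T\to T[\theta_0]$ over $T$.

The kernel of $\widetilde T\to T$ is $\ZZ^r/(R+(\ZZ\omega\cap\ZZ^r))$. If some $N_i$ is odd, then $\ZZ\omega\cap\ZZ^r$ is generated by $2\omega\in R$. Otherwise it is generated by $\omega$. In both cases $\mu$ identifies the kernel with $\ZZ/\kappa\ZZ$. Hence $\widetilde T\cong T[\theta_0]$.

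It remains to check that $\theta-\theta_0$ is $\kappa$ times a character on each $T_{(\ell)}$.

\p{Odd $\ell$} If $\ell\nmid d$, both characters vanish. If $\ell\mid d_P$, then $x$ is a character of $T_{(\ell)}$, and $Mx=\sum_{i\in P}a_ix$ because $d_Px=0$. Whether $P$ has one element or two, Lemma \ref{oddprime} and \eqref{tx} give
\[
\theta_0=2a_Px-Mx=\theta-Mx ,
\]
and $\kappa\mid M$.

\p{$\ell=2$ and some $N_i$ is odd} Here $2x$ is a character of $T_{(2)}$, and Lemma \ref{someodd} gives
\[
\theta_0=a_hN_h(2x)-\tfrac M2(2x).
\]
The first term is $0$ if $d$ is odd. If $d_P$ is even, it is $a_Pt/d_P$, since $N_h=n_h\equiv1\bmod d_P$. In both cases it equals $\theta$, because $F=\emptyset$ and every $j\in J\setminus J_0$ has $s_j$ odd and hence $\sgn_j=0$. Since $\kappa\mid M/2$, this case is complete.

\p{$\ell=2$ and every $N_i$ is even} Lemma \ref{alleven} gives $\theta_0=\theta$.
\end{proof}

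\begin{proof}[Proof of Corollary \ref{prime}]
All $U_i$ are trivial, so $i\preceq j$ for all $i$ and $j$. Thus $J_0=\emptyset$ and $|F|=f$. If $U\neq1$, there are no pole sets, so $d=1$. Also $\kappa=1$, and the formula follows.

If $U=1$, then $\kappa=k$ and $T=(\ZZ/2\ZZ)^f\times\ZZ/d\ZZ$. Away from the prime $k$, the groups $T[\theta]$ and $T$ agree. Every label is a unit modulo $k$, so $\theta$ is injective on $T_{(k)}$. Hence the coordinate $\xi$ embeds $T[\theta]_{(k)}$ in $\QQ/\ZZ$. This group is therefore cyclic of order $k|T_{(k)}|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
Clearly (1) implies (2), and (2) implies (3).

Assume (3), so that $|\vE|=r$. Each pair of distinct $W$-orbits contributes an element of $\vE$, and so does each orbit with at least two points. Since $m\geq4$, either $r=1$, or $r=2$ and one orbit is a single point. In both cases there is an orbit $X_i$ with at least $m-1$ points on whose pairs $W$ is transitive. If $s_i=1$, then at least $m-1$ labels are equal. If $s_i>1$, transitivity on pairs forces $n_i=1$. Then $W$ acts on $X_i$ through a group of order $s_i$, so $\binom{s_i}2\leq s_i$. Thus $s_i=3$ and $m=4$, and $|U|=3$ because $U$ acts faithfully on $S$. This proves (4).

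Assume (4). By \eqref{BHseq} it suffices to generate $\LMod_p$ by two elements of finite order. For $n\geq3$, the group $\Br_n$ is generated by $\sigma_1\cdots\sigma_{n-1}$ and $\sigma_1^2\sigma_2\cdots\sigma_{n-1}$, and both are roots of the boundary twist. If $m-1$ labels are equal, then $\LMod_p$ is either $\Mod(\Sigma_0,\vB)$ or the stabilizer of one branch point. It is then a quotient of $\Br_m$ or of $\Br_{m-1}$ in which the boundary twist is trivial. If $m=4$ and $|U|=3$, then $\LMod_p$ has index two in the stabilizer of a branch point. That stabilizer is $\Br_3/Z(\Br_3)\cong\ZZ/2\ZZ*\ZZ/3\ZZ$, whose only subgroup of index two is $\ZZ/3\ZZ*\ZZ/3\ZZ$.
\end{proof}

\section{Nonabelian deck groups}\label{nonabelian}

In this section we prove the two parts of Theorem \ref{general}.

\subsection{A fixed number of branch points}
The examples are built from dihedral covers with four branch points, whose Hurwitz spaces are classically known to be modular curves.

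\begin{proof}[Proof of Theorem \ref{general}(1)]
Let $\ell\geq3$ be odd. Let $D$ be the dihedral group of order $2\ell$, generated by reflections $s$ and $s'$. Choose distinct odd primes $q_1,\dots,q_{m-1}$ not dividing $\ell$, and put $C=\prod_j\ZZ/q_j\ZZ$. The group $G=D\times C$ has the cyclic subgroup $\langle ss'\rangle\times C$ of index two.

Let $\phi_0:\pi\to D$ send $(\gamma_1,\dots,\gamma_m)$ to $(s,s,s',s',1,\dots,1)$. Let $\phi_1:\pi\to C$ send $\gamma_j$ to a generator of $\ZZ/q_j\ZZ$ for $j<m$. Since $|D|$ and $|C|$ are coprime, $\phi=(\phi_0,\phi_1)$ is onto. The orders of the $\phi(\gamma_j)$ are distinct and at least three. So the cover has genus at least two, and every liftable class is pure.

Automorphisms of $G$ preserve both factors, and pure classes preserve $\ker\phi_1$. So $\LMod_p$ is the group of pure classes that preserve $\ker\phi_0$. The map $\phi_0$ factors through a map $\bar\phi_0$ on $\pi_1(\Sigma_0\setminus\{z_1,\dots,z_4\})$. Forgetting $z_5,\dots,z_m$ therefore maps $\LMod_p$ onto the stabilizer $\Gamma$ of $\ker\bar\phi_0$ in $\PMod(\Sigma_0,\{z_1,\dots,z_4\})$. The latter group is free of rank two, and $\Gamma$ has finite index in it.

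The $n$th power of the standard twist about $z_2$ and $z_3$ conjugates the middle two entries of $(s,s,s',s')$ by $(ss')^{\pm n}$ and fixes the outer two. If this power lies in $\Gamma$, the change is induced by an automorphism of $D$. That automorphism fixes $s$ and $s'$, so it is trivial. Thus $(ss')^n$ commutes with $s$, and $\ell\mid n$. Hence $\Gamma$ has index at least $\ell$, and is free of rank at least $\ell+1$. Since $\SMod_p$ maps onto $\Gamma$, its first Betti number is at least $\ell+1$.
\end{proof}

\subsection{Many branch points}
We need the degree one case of a theorem of Landesman and Levy. Components of Hurwitz spaces and colored configuration spaces of the plane are aspherical, so we state it for their fundamental groups. A given $G$ has only finitely many unions of conjugacy classes, so one constant serves for all of them.

\begin{thm}[{\cite[Theorem 1.4.2]{LL}}]\label{LLthm}
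Let $G$ be a finite group and $q=[G:Z(G)]$. There is an integer $n_0$ with the following property. Let $(g_1,\dots,g_m)$ be a generating tuple of $G$ in which each conjugacy class that occurs does so at least $n_0$ times. Let $\Br^0\leq\Br_m$ be its stabilizer under the Hurwitz action, and let $Y\leq\mathfrak S_m$ be the group of permutations that preserve the conjugacy class of each entry. Then the inclusion $\Br^0\to\Br_Y$ induces an isomorphism $H_1(\Br^0)[\frac1q]\to H_1(\Br_Y)[\frac1q]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Apply Theorem \ref{LLthm} to $g_j=\phi(\gamma_j)$. Each $\beta\in\Br(\LMod_p)$ determines $\alpha_\beta\in\Aut(G)$ by $\alpha_\beta\phi=\phi\beta_*$. This automorphism is conjugation by the lift of $\beta$ that fixes $\widetilde\infty$. By the proof of Lemma \ref{quotients} these lifts exhaust $\SMod_p$. So $\beta\mapsto\alpha_\beta$ has image $\vN$, and its kernel is $\Br^0$.

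If $\beta$ induces the permutation $\sigma$, then $\alpha_\beta(C_j)=C_{\sigma(j)}$. Hence $\beta\mapsto(\beta,(\sigma,\alpha_\beta))$ gives a map of extensions
\[
\begin{array}{ccccccccc}
1&\lra&\Br^0&\lra&\Br(\LMod_p)&\lra&\vN&\lra&1\\
&&\downarrow&&\downarrow&&\|\\
1&\lra&\Br_Y&\lra&\Br_{\widehat W}&\lra&\vN&\lra&1.
\end{array}
\]
The top row gives an exact sequence
\[
H_2(\vN)\lra H_1(\Br^0)_{\vN}\lra H_1(\Br(\LMod_p))\lra H_1(\vN)\lra0,
\]
which maps to the corresponding sequence for the bottom row. By Theorem \ref{LLthm} and the five lemma, $H_1(\Br(\LMod_p))[\frac1q]\to H_1(\Br_{\widehat W})[\frac1q]$ is an isomorphism.

We have $\alpha_\tau=1$. Each $\alpha_{\rho_j}$ is inner, because point pushing acts on $\pi$ by conjugation. The elements $(1,(1,\alpha))$ with $\alpha$ inner form a subgroup of $\Br_{\widehat W}$ of order $q$, so they vanish in $H_1(\Br_{\widehat W})[\frac1q]$. The isomorphism therefore takes $[\tau]$ and $[\rho_j]$ to the classes of the same braids in $\PBr_m\leq\Br_{\widehat W}$. Lemmas \ref{quotients} and \ref{sphere} now complete the proof.
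\end{proof}

\end{document}
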